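\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem{redrule}{Rule}[section]

\newcommand{\fc}{\mathsf{fc}}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\CF}{\textsc{CFCPP}\xspace}
\newcommand{\RF}{\textsc{RFCPP}\xspace}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\defproblem}[3]{%
\begin{center}\fbox{\begin{minipage}{0.86\textwidth}
#1\\[1mm]\textbf{Input:} #2\\[1mm]\textbf{Goal:} #3
\end{minipage}}\end{center}}

\title{On the size and the approximability of forward covers\\ of strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

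\begin{document}
\maketitle

\begin{abstract}
A \emph{forward cover} of a digraph $D$ is a family of orderings of $V(D)$ such that any two vertices are joined, in one direction or the other, by a directed path that is increasing in one of the orderings. The notion is due to Bessy, Thomass\'e, and Viennot~[STACS 2024], and comes from the problem of scheduling the connections of a network. They conjectured that every strong digraph on $n$ vertices has a forward cover of size $\Ocal(\log n)$. We disprove this conjecture and determine the exact bound: every strong digraph on $n$ vertices has a forward cover of size at most $\lfloor n/2\rfloor$, which can be found in polynomial time, and for every $n$ there is one that needs this many orderings.

We then answer their questions on approximation. For every $\varepsilon>0$, unless $\mathsf{P}=\mathsf{NP}$, neither the minimum size of a forward cover nor the maximum number of requested pairs connected by a single ordering can be approximated within $n^{1-\varepsilon}$ in polynomial time. Both problems have an $\lfloor n/2\rfloor$-approximation, so the exponent is optimal. Finally, we show that large forward covers require long cycles: $\Ocal(c^2\log^2 n)$ orderings suffice when all directed cycles have length at most $c$.

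\medskip
\noindent\textbf{Keywords.} Forward covers, strong digraphs, increasing paths, temporal graph design, reduction rules, inapproximability.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{ordering} of a digraph $D$ is a linear order of $V(D)$. A directed path is \emph{forward} in an ordering if its vertices appear in increasing order. An ordering \emph{serves} a pair $\{u,v\}$ of distinct vertices if there is a forward path from $u$ to $v$ or from $v$ to $u$. A \emph{forward cover} of $D$ is a family of orderings such that every pair is served by at least one of them. Every strongly connected (\emph{strong}, for short) digraph $D$ has a forward cover, and we write $\fc(D)$ for the minimum size of one.

Forward covers were defined by Bessy, Thomass\'e, and Viennot~\cite{BTV} in their work on the following problem, which arose in the scheduling of public transport~\cite{BCV,BBCOV}: give a time to each arc of a digraph so that as many pairs as possible are joined by a path with increasing times. Balliu et al.~\cite{BBCOV} proved that this problem is \NP-hard on strong digraphs. Bessy et al.~\cite{BTV} obtained a constant-factor approximation on strong digraphs, by proving that some ordering always serves a constant fraction of all the pairs.

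This suggests that few orderings should be enough to serve all the pairs. Bessy et al.\ showed that $\Ocal(\log n)$ orderings suffice for bi-oriented graphs on $n$ vertices, in which every arc comes with its reverse, and that the bi-oriented complete binary tree needs $\Omega(\log n)$. As the main open question of their paper, they conjectured that
\begin{center}
\emph{every strong digraph $D$ on $n$ vertices satisfies $\fc(D)=\Ocal(\log n)$}\quad\cite[Conjecture~1]{BTV}.
\end{center}
To our knowledge, the gap between their logarithmic lower bound and the trivial upper bound $n-1$ has not been narrowed since. They also introduced two optimization problems.

\defproblem{\textsc{Covering Forward Connected Pairs Problem} (\CF for short)}
{A strong digraph $D$.}
{Find a forward cover of $D$ of minimum size.}

\defproblem{\textsc{Request Forward Connected Pairs Problem} (\RF for short)}
{A strong digraph $D$ and a set $R$ of pairs of vertices, called \emph{requests}.}
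{Find an ordering of $D$ that serves as many requests as possible.}

Both problems are \NP-hard, because one ordering serves all the pairs exactly when it follows a Hamiltonian path. Bessy et al.\ left their approximability open, and asked in particular whether \RF has a constant-factor approximation. They noted that, under their conjecture, an $\Omega(1/\log n)$ fraction of any set of requests could be served at once.

\subparagraph*{Our contribution and overview of techniques.}
We disprove the conjecture and find the worst-case value of $\fc$ for every number of vertices.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, the maximum of $\fc(D)$ over all strong digraphs $D$ on $n$ vertices is $\lfloor n/2\rfloor$.
\end{theorem}

The lower bound (cf.\ Theorem~\ref{thm:lower}) has a short proof, and is attained by planar digraphs of treewidth at most two. It builds on an example of Bessy et al.~\cite{BTV} for requests with a \emph{prescribed direction}: on a directed cycle, at most one vertex has a forward path to its predecessor. That example says nothing about unordered pairs, as the opposite direction costs a single arc. We remove this cheap direction by using twin vertices, between which every path has to go around the whole cycle.

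For the upper bound (cf.\ Theorem~\ref{thm:upper}), we give four reduction rules, each of which trades $2t$ vertices for $t$ orderings, for some $t\geq 0$. The main tool is that a vertex, together with $2t-1$ out-neighbors of in-degree one, can be connected to everything by $t$ orderings (cf.\ Lemma~\ref{lem:star}). To show that some rule always applies, we suppress the vertices of in-degree and out-degree one and look at the last ear of what remains.

We next turn to approximation. Theorem~\ref{thm:upper} gives an $\lfloor n/2\rfloor$-approximation for both \CF and \RF, and we prove that neither has an $n^{1-\varepsilon}$-approximation unless $\mathsf{P}=\mathsf{NP}$ (cf.\ Theorem~\ref{thm:hard}). We place many copies of an instance of \textsc{2-Linkage} on a ring, with a pair of twins in each copy. If the instance has a solution, a path that winds twice around the ring serves all the twins. Otherwise, an ordering serves at most two of these pairs. Repeating a \textsc{2-Linkage} instance to create a polynomial gap is a known method for directed path problems~\cite{GKRSY,BHK}.

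Finally, we use the cycle separators of Bessy et al.~\cite{BTV} to prove that $\fc(D)=\Ocal(c^2\log^2 n)$ if $D$ has no directed cycle longer than $c$ (cf.\ Theorem~\ref{thm:circ}).

\subparagraph*{Further research.}
Our examples show that $\Omega(c\log(n/c))$ orderings may be needed when the longest cycle has length $c$. A positive answer to the next question would be a natural replacement for the conjecture.

\begin{question}
Does every strong digraph on $n$ vertices with no directed cycle longer than $c$ have a forward cover of size $\Ocal(c\log n)$?
\end{question}

All our lower bounds depend on separators of size one or two, which leads to a second question.

\begin{question}
Is there an integer $k$ such that every $k$-strong digraph on $n$ vertices has a forward cover of size $\Ocal(\log n)$?
\end{question}

\subparagraph*{Relation to temporal graphs.}
In temporal graph design, times are usually given to arcs or edges rather than to vertices. This point of view goes back at least to the label-connected graphs of G\"obel et al.~\cite{GCV}; see~\cite{BBCEM} for recent work on designing sparse temporal graphs that satisfy given requests. Arc-labelings are at least as powerful as orderings: if each arc is labeled with the position of its tail, then forward paths have strictly increasing labels. One could thus hope to save the conjecture by using arc-labelings. We show that a linear number of them may still be needed (cf.\ Theorem~\ref{thm:arcs}).

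\subparagraph*{Organization.}
Section~\ref{sec:defs} fixes the notation and contains two lemmas on building and extending orderings. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:hard} deals with inapproximability, and Section~\ref{sec:circ} with digraphs without long cycles.

\section{Definitions and preliminary results}\label{sec:defs}

\subparagraph*{Digraphs.}
Digraphs are finite and have no loops or parallel arcs, but they may have cycles of length two. Paths and cycles are always directed and have no repeated vertices, and a single vertex counts as a path. We write $uv$ for the arc from $u$ to $v$, and $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$. For $U\subseteq V(D)$, the subdigraph induced by $U$ is $D[U]$, and $D\setminus U=D[V(D)\setminus U]$. The digraph with one vertex is strong, and the empty family is a forward cover of it. The \emph{circumference} of a digraph is the maximum length of a cycle. Planarity and treewidth refer to the underlying undirected graph. We write $[k]=\{1,\dots,k\}$, and logarithms are in base two unless another base is shown.

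A vertex is \emph{thin} if it has in-degree one and out-degree one. A thin vertex whose in-neighbor and out-neighbor are the same vertex $z$ is a \emph{leaf at $z$}.

\subparagraph*{Orderings.}
Let $S\subseteq U\subseteq V(D)$, and suppose that every vertex of $U$ has a path to $S$ in $D[U]$. An \emph{in-ordering of $U$ towards $S$} lists $U$ by non-increasing distance to $S$ in $D[U]$. In it, every vertex of $U$ has a forward path to some vertex of $S$, namely a shortest one. Symmetrically, if every vertex of $U$ is reachable from $S$ in $D[U]$, an \emph{out-ordering of $U$ from $S$} lists $U$ by non-decreasing distance from $S$ in $D[U]$. In it, every vertex of $U$ is the end of a forward path that starts in $S$.

A family of orderings \emph{settles} a set $X\subseteq V(D)$ if every pair with at least one vertex in $X$ is served by a member of the family. Our first lemma combines two standard tools, dominators and separation by binary codes.

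\begin{lemma}\label{lem:star}
Let $z$ be a vertex of a strong digraph $D$, let $t\geq 1$, and let $Y$ be a set of $2t-1$ out-neighbors of $z$, all of in-degree one. Then $t$ orderings that settle $Y\cup\{z\}$ can be found in polynomial time. The same holds if $Y$ is a set of $2t-1$ in-neighbors of $z$, all of out-degree one.
\end{lemma}

\begin{proof}
The second statement follows from the first by reversing all arcs and all orderings.

For $y\in Y$, let $B_y$ be the set of vertices $w$ such that every path from $z$ to $w$ contains $y$. Then $y\in B_y$ and $z\notin B_y$. Since $z$ is the only in-neighbor of $y$, a path from $z$ that contains $y$ begins with the arc $zy$. As $D$ is strong, it follows that the sets $B_y$ are pairwise disjoint.

The only arc entering $B_y$ is $zy$. Indeed, let $uw$ be an arc with $u\notin B_y$ and $w\in B_y$. There is a path from $z$ to $u$ that avoids $y$. If $w\neq y$, adding $uw$ gives a walk from $z$ to $w$ that avoids $y$, which is impossible. So $w=y$, and hence $u=z$.

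For $J\subseteq Y$, let $U_J=V(D)\setminus\bigcup_{y\in J}B_y$. A path ending at $z$ uses no arc leaving $z$, so every vertex of $U_J$ has a path to $z$ in $D[U_J]$. A path from $z$ to a vertex of $B_y$ enters $B_y$ by its first arc and cannot enter it again, so all of $B_y$ is reachable from $y$ in $D[B_y]$. Let $\sigma_J$ consist of an in-ordering of $U_J$ towards $z$, followed by an out-ordering of $B_y$ from $y$ for each $y\in J$. In $\sigma_J$, every vertex of $U_J$ has a forward path to $z$, and therefore to every vertex outside $U_J$.

Since $2t-1\leq 2^t-1$, we can give distinct non-empty sets $\gamma(y)\subseteq[t]$ to the vertices $y\in Y$. Let $J_i=\{y\in Y\mid i\in\gamma(y)\}$, and take the orderings $\sigma_{J_1},\dots,\sigma_{J_t}$. Each of them serves all the pairs containing $z$. Consider now a pair $\{y,w\}$ with $y\in Y$.
\begin{itemize}
\item If $w\in U_Y\cup B_y$, then the pair is served by $\sigma_{J_i}$ for any $i\in\gamma(y)$.
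\item If $w\in B_{y'}$ with $y'\neq y$, choose $i$ in exactly one of $\gamma(y)$ and $\gamma(y')$. Then exactly one of $y$ and $w$ lies in $U_{J_i}$, so $\sigma_{J_i}$ serves the pair.\qedhere
\end{itemize}
\end{proof}

\subparagraph*{Bypassing a vertex.}
Let $v$ be a vertex of in-degree one or of out-degree one. To \emph{bypass} $v$ is to delete it and to add all missing arcs $uw$ with $u\in N^-(v)$, $w\in N^+(v)$, and $u\neq w$. This is the contraction used to define butterfly minors~\cite{JRST}. A path through $v$ between two other vertices can be shortened by one of these arcs, which gives the following.

\begin{observation}\label{obs:bypass}
Bypassing a vertex of a strong digraph yields a strong digraph.
\end{observation}

\begin{lemma}\label{lem:lift}
Let $D'$ be obtained from $D$ by a sequence of arc deletions, vertex deletions, and bypasses. Every ordering of $D'$ can be extended in polynomial time to an ordering of $D$ that serves all the pairs that it served in $D'$.
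\end{lemma}

\begin{proof}
It is enough to treat one operation. For a deletion, any extension works. Suppose that $v$ is bypassed and has a unique out-neighbor $w$. We insert $v$ immediately before $w$. Each added arc has the form $uw$ with $u\in N^-(v)$, and if it is forward, then so is the path $u,v,w$. Thus every forward path of $D'$ gives a forward path of $D$ with the same ends. If instead $v$ has a unique in-neighbor, we insert $v$ immediately after it and argue in the same way.
\end{proof}

\section{Strong digraphs that need $\lfloor n/2\rfloor$ orderings}\label{sec:lower}

In this section we prove the lower bound of Theorem~\ref{thm:main}, and then adapt it to arc-labelings.

\subparagraph*{Necklaces.}
Let $k\geq 1$ and $g_1,\dots,g_k\geq 2$. The \emph{necklace} $N(g_1,\dots,g_k)$ consists of $k$ \emph{hubs} $h_1,\dots,h_k$ and of disjoint sets $X_1,\dots,X_k$ of \emph{beads}, with $|X_i|=g_i$. Its arcs are $h_ix$ and $xh_{i+1}$ for all $i\in[k]$ and $x\in X_i$, with indices taken modulo $k$; see Figure~\ref{fig:necklace}. A necklace is strong and planar, has treewidth at most two, and has $\sum_i(g_i+1)$ vertices.

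\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  hub/.style={circle,draw,inner sep=1.5pt},
  bead/.style={circle,fill,inner sep=1.8pt}]
\foreach \i in {1,2,3}{
  \node[hub] (h\i) at ({210-120*\i}:1.7) {$h_{\i}$};
}
\foreach \i/\j in {1/2,2/3,3/1}{
  \foreach \p in {1,2,3}{
    \node[bead] (x\i\p) at ({150-120*\i}:{0.35+0.5*\p}) {};
    \draw[->] (h\i) -- (x\i\p);
    \draw[->] (x\i\p) -- (h\j);
  }
  \node at ({150-120*\i}:2.35) {$X_{\i}$};
}
\end{tikzpicture}
\caption{The necklace $N(3,3,3)$, which has twelve vertices and needs six orderings.}
\label{fig:necklace}
\end{figure}

\begin{lemma}\label{lem:necklace}
$\fc(N(g_1,\dots,g_k))\geq\sum_{i=1}^k\lceil\log g_i\rceil$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be a forward cover, and let $\mathcal{F}_i$ be the set of its orderings in which the first hub is $h_{i+1}$. The sets $\mathcal{F}_1,\dots,\mathcal{F}_k$ are pairwise disjoint.

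Let $x,y\in X_i$ be distinct. Every path from one to the other visits all the hubs, in the order $h_{i+1},h_{i+2},\dots,h_{i+k}$. So an ordering that serves $\{x,y\}$ belongs to $\mathcal{F}_i$ and places exactly one of $x,y$ before $h_{i+1}$. Therefore the sets $\{\sigma\in\mathcal{F}_i\mid x\text{ precedes }h_{i+1}\text{ in }\sigma\}$, for $x\in X_i$, are all different. This gives $2^{|\mathcal{F}_i|}\geq g_i$, and the lemma follows by summing over $i$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\geq 1$, there is a strong planar digraph $D$ on $n$ vertices, of treewidth at most two, with $\fc(D)\geq\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
For $n\leq 3$, any strong digraph will do. For $n\geq 4$, write $n=4a+r$ with $a\geq 0$ and $r\in\{4,5,6,7\}$. Take a necklace with $a$ sets of three beads and one set of $r-1$ beads. For these four values of $r$ we have $\lceil\log(r-1)\rceil=\lfloor r/2\rfloor$, so Lemma~\ref{lem:necklace} gives $\fc(D)\geq 2a+\lfloor r/2\rfloor=\lfloor n/2\rfloor$.
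\end{proof}

The necklace $N(2,\dots,2)$ shows that the conjecture also fails for Eulerian digraphs with all in-degrees and out-degrees at most two. There, no ordering serves more than one of the $n/3$ requests $X_1,\dots,X_k$.

An \emph{arc-labeling} gives a real number to each arc. It \emph{serves} a pair if its two vertices are joined, in some direction, by a path with strictly increasing labels.

\begin{theorem}\label{thm:arcs}
For every $k\geq 1$, there is a strong planar digraph on $4k$ vertices, each incident with at most three arcs, in which at least $k$ arc-labelings are needed to serve all the pairs.
\end{theorem}

\begin{proof}
In the necklace with $k$ sets of two beads, replace each hub $h_i$ by an arc $e_i$. The arcs that entered $h_i$ now enter the tail of $e_i$, and those that left $h_i$ now leave its head. A path between the two beads of $X_i$ uses all of $e_1,\dots,e_k$, starting with $e_{i+1}$. If it is increasing, then $e_{i+1}$ has a smaller label than every other $e_j$. Hence an arc-labeling serves at most one of the pairs $X_1,\dots,X_k$.
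\end{proof}

\section{Reduction rules and forward covers of size $\lfloor n/2\rfloor$}\label{sec:upper}

We now prove the matching upper bound, in algorithmic form.

\begin{theorem}\label{thm:upper}
Given a strong digraph on $n$ vertices, a forward cover of size at most $\lfloor n/2\rfloor$ can be computed in polynomial time.
\end{theorem}

The rules below apply to a strong digraph $D$ with at least four vertices. A rule that turns $D$ into $D'$ is \emph{safe} if $D'$ is strong and, for some integer $t\geq 0$,
\begin{itemize}
\item $D'$ has $2t$ fewer vertices than $D$, and
\item from any forward cover of $D'$ of size $s$, a forward cover of $D$ of size at most $s+t$ can be computed in polynomial time.
\end{itemize}
All our rules consist of deletions and bypasses. So, by Lemma~\ref{lem:lift}, the second condition holds whenever we can find $t$ orderings of $D$ that settle $V(D)\setminus V(D')$.

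\begin{redrule}\label{rule:arc}
If $D$ stays strong after deleting some arc, delete that arc.
\end{redrule}

Rule~\ref{rule:arc} is safe with $t=0$.

\begin{redrule}\label{rule:pair}
If $uv$ is an arc and both $u$ and $v$ have out-degree one, bypass $u$ and then $v$.
\end{redrule}

The out-neighbor of $v$ is not $u$, since otherwise no arc would leave $\{u,v\}$. Hence $v$ still has out-degree one after $u$ is bypassed, and the rule is well defined. It is safe with $t=1$, by Observation~\ref{obs:bypass} and the second part of Lemma~\ref{lem:star} with $z=v$ and $Y=\{u\}$.

\begin{redrule}\label{rule:leaves}
If $x$ and $y$ are two leaves at the same vertex $z$, delete $x$ and $y$.
\end{redrule}

The resulting digraph $D'$ is strong and has at least two vertices, so any forward cover of it is non-empty. Extend each of its orderings by putting $x$ first and $y$ last; the path $x,z,y$ then serves $\{x,y\}$. One more ordering, formed by $x$, $y$, and an out-ordering of $V(D')$ from $z$, serves all the other pairs that meet $\{x,y\}$. Thus Rule~\ref{rule:leaves} is safe with $t=1$.

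\begin{redrule}\label{rule:fan}
Let $zb$ be an arc and let $Y=N^+(z)\setminus\{b\}$. Suppose that all the vertices of $Y$ are thin and that $D\setminus Y$ is strong.
\begin{enumerate}
\item[(a)] If $|Y|$ is odd, delete $Y$ and bypass $z$.
\item[(b)] If $|Y|$ is even and $b$ is thin but not a leaf, delete $Y$, bypass $z$, and bypass $b$.
\end{enumerate}
\end{redrule}

The vertex $z$ has out-degree one in $D\setminus Y$, so it can be bypassed. In case~(b), the out-neighbor of $b$ is not $z$, and it is not in $Y$ because $z$ is the only in-neighbor of each vertex of $Y$. So $b$ still has out-degree one when it is bypassed. In both cases the result is strong by Observation~\ref{obs:bypass}. The removed vertices are $z$ and an odd number $2t-1$ of thin out-neighbors of $z$, and Lemma~\ref{lem:star} settles them with $t$ orderings. Thus Rule~\ref{rule:fan} is safe.

\subparagraph*{Some rule always applies.}
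It remains to show that we never get stuck.

\begin{lemma}\label{lem:applies}
At least one of Rules~\ref{rule:arc}--\ref{rule:fan} applies to any strong digraph $D$ with at least four vertices.
\end{lemma}

\begin{proof}
Assume that Rules~\ref{rule:arc},~\ref{rule:pair}, and~\ref{rule:leaves} do not apply, and let $W$ be the set of vertices that are not thin. By Rule~\ref{rule:pair}, no arc joins two thin vertices, so $W$ is non-empty and contains the neighbors of all thin vertices. If $W$ had a single vertex, all the other vertices would be leaves at it and Rule~\ref{rule:leaves} would apply. Hence $|W|\geq 2$.

A \emph{link} is a path between two distinct vertices of $W$ with no internal vertex in $W$. Every link has length one or two, and every thin vertex is either a leaf or the middle vertex of exactly one link. Let $H$ be the directed multigraph on $W$ that has one arc for each link; we identify the arcs of $H$ with the links. Every path of $D$ between vertices of $W$ is a concatenation of links, so $H$ is strong.

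\begin{claim}\label{cl:links}
Let $F$ be a set of links whose removal leaves $H$ strong. Then every link in $F$ has length two. Moreover, $D$ stays strong after deleting the middle vertices of these links together with any set of leaves.
\end{claim}

\begin{proof}
Remove from $D$ the arcs and internal vertices of the links in $F$, and any set of leaves. The vertices of $W$ still reach each other, and each remaining thin vertex keeps its arc from $W$ and its arc to $W$. So the result is strong. Applied to a single link of $F$ and to no leaves, this shows that Rule~\ref{rule:arc} would apply if that link had length one.
\end{proof}

\begin{claim}\label{cl:z}
There are a vertex $z\in W$ and a link $e$ entering $z$ such that $H$ stays strong after either of the following operations:
\begin{enumerate}
\item[(i)] keeping an arbitrary link leaving $z$ and removing all the other links leaving $z$;
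\item[(ii)] removing all the links entering $z$ except $e$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $S$ be an inclusion-wise maximal non-empty proper subset of $W$ such that $H[S]$ is strong. It exists because $|W|\geq 2$ and a single vertex is strong. Since $H$ is strong, it has a walk $s,z_1,\dots,z_j,s'$ with $j\geq 1$, $s,s'\in S$, and $z_1,\dots,z_j\notin S$. Let $P$ be a shortest such walk; its vertices $z_1,\dots,z_j$ are then distinct. The union of $H[S]$ and $P$ is strong, so the maximality of $S$ gives $W=S\cup\{z_1,\dots,z_j\}$.

Let $z=z_1$, and let $e$ be the first link of $P$. The union of $H[S]$ and $P$ spans $H$ and contains no other link entering $z$, which proves~(ii). If $j=1$, then all the links leaving $z$ end in $S$. If $j\geq 2$, then they all end at $z_2$, since a link from $z$ to $S$ or to some $z_i$ with $i\geq 3$ would give a shorter walk. In both cases, any link leaving $z$ can be used as the second link of $P$, which proves~(i).
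\end{proof}

Let $z$ and $e$ be as in Claim~\ref{cl:z}. If at least two links leave $z$, then each of them can be removed by~(i), so all of them have length two by Claim~\ref{cl:links}. This leaves two cases.
\begin{itemize}
\item \emph{All the links leaving $z$ have length two.} Let $b$ be the middle vertex of one of them. It is thin and is not a leaf. The set $Y=N^+(z)\setminus\{b\}$ consists of the leaves at $z$ and the middle vertices of the other links leaving $z$. By~(i) and Claim~\ref{cl:links}, $D\setminus Y$ is strong. So Rule~\ref{rule:fan} applies, whatever the parity of $|Y|$.

\item \emph{The only link leaving $z$ is an arc $zb$.} By Rule~\ref{rule:leaves}, there is at most one leaf at $z$. Suppose that there is none. Then $z$ has out-degree one and is not thin, so some link other than $e$ enters $z$. By~(ii) and Claim~\ref{cl:links}, this link has a middle vertex $u$, and Rule~\ref{rule:pair} applies to the arc $uz$, a contradiction. So there is exactly one leaf $y$ at $z$, and Rule~\ref{rule:fan}(a) applies with $Y=\{y\}$.\qedhere
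\end{itemize}
\end{proof}

\subparagraph*{Putting the rules together.}
We can now describe the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n=1$, return the empty family. A strong digraph on two or three vertices has a Hamiltonian path, and for $n\in\{2,3\}$ we return the ordering along such a path. If $n\geq 4$, apply one of the rules, which is possible by Lemma~\ref{lem:applies}, and recurse on the resulting digraph. By safeness, we obtain a forward cover of size at most $\lfloor(n-2t)/2\rfloor+t=\lfloor n/2\rfloor$.

Each rule can be tested and applied in polynomial time. Vertices are removed at most $n/2$ times, and there are never more than $n^2$ consecutive applications of Rule~\ref{rule:arc}. So the algorithm terminates in polynomial time.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}. For $n\geq 2$, a forward cover has at least one ordering, and some ordering in the cover that we compute serves at least $|R|/\lfloor n/2\rfloor$ requests of any given set $R$. This has the following consequence.

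\begin{corollary}\label{cor:approx}
\CF and \RF have polynomial-time $\lfloor n/2\rfloor$-approximation algorithms on digraphs with $n\geq 2$ vertices.
\end{corollary}

\section{Inapproximability of \CF and \RF}\label{sec:hard}

In this section we show that the exponent of $n$ in Corollary~\ref{cor:approx} cannot be improved.

\begin{theorem}\label{thm:hard}
Let $0<\varepsilon<1$. Unless $\mathsf{P}=\mathsf{NP}$, neither \CF nor \RF has a polynomial-time $n^{1-\varepsilon}$-approximation algorithm on digraphs with $n$ vertices. For \RF, this holds even when the requests are pairwise disjoint.
\end{theorem}

We reduce from \textsc{2-Linkage}. Given a digraph $G$ and four distinct vertices $s_1,t_1,s_2,t_2$, this problem asks for two vertex-disjoint paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$. Fortune, Hopcroft, and Wyllie~\cite{FHW} proved that it is \NP-complete.

We may assume that $G$ is strong. Indeed, if $t_1$ is not reachable from $s_1$, the answer is negative. Otherwise, adding all missing arcs into $s_1$ and all missing arcs out of $t_1$ makes $G$ strong, and no solution can use one of these arcs.

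\subparagraph*{Linkage gadget.}
The \emph{linkage gadget} $\Gamma$ is obtained from $G$ by adding two \emph{entries} $a_1,a_2$, two \emph{exits} $b_1,b_2$, two \emph{twins} $x,y$, and the arcs
\[
a_1s_1,\quad a_2s_2,\quad t_1b_1,\quad t_2b_2,\quad a_1x,\quad a_1y,\quad xb_2,\quad yb_2.
\]
Let $g=|V(\Gamma)|$. In $\Gamma$, the entries have no in-neighbors, the exits have no out-neighbors, and every vertex is reachable from an entry and reaches an exit. A path from an entry to an exit that contains a twin goes from $a_1$ to $b_2$, which implies the following.

\begin{observation}\label{obs:gadget}
The instance of \textsc{2-Linkage} has a solution if and only if $\Gamma$ has two vertex-disjoint paths, one from $a_1$ to $b_1$ and one from $a_2$ to $b_2$.
\end{observation}

\subparagraph*{Ring of gadgets.}
For $k\geq 3$, let $D_k$ consist of disjoint copies $\Gamma^1,\dots,\Gamma^k$ of $\Gamma$, together with all four arcs from the exits of $\Gamma^i$ to the entries of $\Gamma^{i+1}$, for every $i$ modulo $k$. The copy of a vertex $v$ in $\Gamma^i$ is written $v^i$, and similarly for sets and paths. The digraph $D_k$ is strong and has $kg$ vertices. Its requests are the $k$ pairs $\{x^i,y^i\}$.

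\begin{lemma}\label{lem:no}
If the instance of \textsc{2-Linkage} has no solution, then every ordering of $D_k$ serves at most two requests. In particular, $\fc(D_k)\geq k/2$.
\end{lemma}

\begin{proof}
Suppose that an ordering $\prec$ serves the requests with indices in a set $I$ of size three. For $i\in I$, a forward path between $x^i$ and $y^i$ contains a forward path $Q_i$ from $b_2^i$ to $a_1^i$. In particular,
\begin{equation}\label{eq:back}
b_2^i\prec a_1^i.
\end{equation}
The path $Q_i$ leaves $\Gamma^i$ by its first arc. Before it first returns to $\Gamma^i$, it crosses $\Gamma^{i+1},\dots,\Gamma^{i+k-1}$ in this order, each from an entry to an exit. For $j\neq i$, let $Q_{i,j}$ be this first crossing of $\Gamma^j$.

Let $I=\{i,j,\ell\}$. We claim that $Q_{j,i}$ and $Q_{\ell,i}$ have a common vertex. Both are forward paths, so by~\eqref{eq:back} neither goes from $a_1^i$ to $b_2^i$. If they were disjoint, one would therefore go from $a_1^i$ to $b_1^i$ and the other from $a_2^i$ to $b_2^i$, contradicting Observation~\ref{obs:gadget}. Let $v_i$ be a common vertex, and define $v_j$ and $v_\ell$ in the same way.

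We may assume that $i<j<\ell$. Then $Q_i$ gives $v_j\prec v_\ell$, $Q_j$ gives $v_\ell\prec v_i$, and $Q_\ell$ gives $v_i\prec v_j$. This is impossible in a linear order.
\end{proof}

\begin{lemma}\label{lem:yes}
If the instance of \textsc{2-Linkage} has a solution, then some ordering of $D_k$ serves all $k$ requests, and $\fc(D_k)\leq g+2+\lceil\log k\rceil$.
\end{lemma}

\begin{proof}
We treat three kinds of pairs separately.

\begin{claim}
One ordering serves all the requests.
\end{claim}

\begin{proof}
By Observation~\ref{obs:gadget}, $\Gamma$ has disjoint paths $P_1$ from $a_1$ to $b_1$ and $P_2$ from $a_2$ to $b_2$. The concatenation $P$ of $P_2^1,\dots,P_2^k,P_1^1,\dots,P_1^k$ is a path of $D_k$ that contains no twin. List first all the vertices $x^i$, then $P$, and then all the remaining vertices. As $b_2^i$ precedes $a_1^i$ on $P$, there is a forward path from $x^i$ to $y^i$ for every $i$.
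\end{proof}

\begin{claim}
There are $g+1$ orderings that serve all the other pairs lying within one copy of $\Gamma$.
\end{claim}

\begin{proof}
For each $u\in V(\Gamma)$, take an out-ordering from $u$ of the vertices reachable from $u$ in $\Gamma$, and append the other vertices of $\Gamma$. Use this order in every copy, and concatenate the copies. The resulting $g$ orderings serve $\{u^i,v^i\}$ whenever $\Gamma$ has a path between $u$ and $v$.

Partition $V(\Gamma)$ into $U_1=\{a_1,x,y,b_2\}$ and $U_2=V(G)\cup\{a_2,b_1\}$. Since $G$ is strong, any two vertices of $U_2$ are joined by a path of $\Gamma$. So are any two vertices of $U_1$, except for the twins. Thus only the pairs between $U_1^i$ and $U_2^i$ remain. For them, list the sets $U_1^1,\dots,U_1^k,U_2^1,\dots,U_2^k$ in this order, where $U_1^i$ is ordered as $a_1^i,x^i,y^i,b_2^i$, and $U_2^i$ by an out-ordering from $a_2^i$. Every vertex of $U_1^i$ has a forward path to $b_2^k$. It can be continued through $a_2^1,b_1^1,a_2^2,b_1^2,\dots$ to $a_2^i$, and from there to any vertex of $U_2^i$.
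\end{proof}

\begin{claim}
There are $\lceil\log k\rceil$ orderings that serve all the pairs whose vertices lie in different copies of $\Gamma$.
\end{claim}

\begin{proof}
Write the numbers $0,\dots,k-1$ with $\lceil\log k\rceil$ bits. For each bit position $p$, list the copies in the order $\Gamma^1,\dots,\Gamma^k$. Inside $\Gamma^i$, use an in-ordering towards the exits if bit $p$ of $i-1$ is zero, and an out-ordering from the entries otherwise.

Let $u\in V(\Gamma^i)$ and $v\in V(\Gamma^j)$ with $i<j$, and let $p$ be the most significant position in which $i-1$ and $j-1$ differ. In the ordering for $p$, there is an index $m$ with $i\leq m<j$ such that $\Gamma^i,\dots,\Gamma^m$ have in-orderings and $\Gamma^{m+1},\dots,\Gamma^j$ have out-orderings. Hence there are forward paths from $u$ to an exit of $\Gamma^m$, and from an entry of $\Gamma^{m+1}$ to $v$. The arc from that exit to that entry joins them.
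\end{proof}

The three claims together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $q=\lceil 3/\varepsilon\rceil$. We may assume that $g>2q+4$, since instances of bounded size can be solved directly. Let $k=g^q$. The digraph $D_k$ can be built in polynomial time and has $n=g^{q+1}$ vertices. As $(q+1)\varepsilon\geq 3$, we have $n^{1-\varepsilon}\leq g^{q-2}$.

By Lemmas~\ref{lem:no} and~\ref{lem:yes}, the optimum of \RF is $k$ for a positive instance and at most two for a negative one. The optimum of \CF is at most $g+2+\lceil q\log g\rceil\leq(q+2)g$ for a positive instance and at least $k/2$ for a negative one. In both problems, the two cases differ by a factor of at least
\[
\frac{k}{2(q+2)g}=\frac{g^{q-1}}{2q+4}>g^{q-2}\geq n^{1-\varepsilon}.
\]
So an $n^{1-\varepsilon}$-approximation for either problem would decide \textsc{2-Linkage} in polynomial time.
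\end{proof}

\section{Small forward covers for digraphs of bounded circumference}\label{sec:circ}

A necklace with $k$ sets of $g$ beads has circumference $c=2k$ and $n=k(g+1)$ vertices. By Lemma~\ref{lem:necklace}, it needs $\Omega(c\log(n/c))$ orderings. In this section we prove an upper bound that is also polynomial in $c$ and $\log n$. We use the following separator theorem.

\begin{theorem}[Bessy et al.~\cite{BTV}]\label{thm:sep}
The vertex set of every strong digraph on $n\geq 2$ vertices can be partitioned into sets $I,C,O$, where $I$ and $O$ may be empty, such that $C$ is the vertex set of a cycle, there is no arc from $I$ to $O$, and both $I\cup C$ and $O\cup C$ have more than $n/3$ vertices.
\end{theorem}

In particular, every strong component of $D\setminus C$ lies in $I$ or in $O$, and so it has fewer than $2n/3$ vertices. The next lemma handles the pairs that do not lie in one such component.

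\begin{lemma}\label{lem:cross}
Let $D$ be a strong digraph with $n\geq 2$ vertices and circumference at most $c$, and let $C$ be the vertex set of a cycle. There are at most $2c^2\lceil\log n\rceil$ orderings that serve all the pairs not contained in a strong component of $D\setminus C$.
\end{lemma}

\begin{proof}
If $C=V(D)$, one ordering is enough, so assume otherwise. Consider the acyclic digraph of the strong components of $D\setminus C$. The \emph{level} of a component is the maximum number of components on a path of this acyclic digraph that ends at it. A longest path, with $h$ components, starts at a source and ends at a sink. Since $D$ is strong, this source receives an arc from $C$ and this sink sends an arc to $C$. Going through the $h$ components and back along the cycle on $C$ gives a cycle of length greater than $h$. Hence all levels lie in $[c]$.

Give the components distinct binary words of length $\lceil\log n\rceil$. Fix $i\in[c]$, a bit position $p$, a bit $\beta$, and a vertex $a\in C$. Let $X$ be the union of the components of level greater than $i$ and of the components of level $i$ whose word has $\beta$ in position $p$. Let $Y=V(D)\setminus(X\cup C)$. An arc between two components strictly increases the level, so there is no arc from $X$ to $Y$. Therefore every vertex of $X$ reaches $C$ in $D[X\cup C]$, and every vertex of $Y$ is reachable from $C$ in $D[Y\cup C]$. We list
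\begin{itemize}
\item first $X$, as in an in-ordering of $X\cup C$ towards $C$,
\item then $C$, along the cycle and starting at $a$, and
\item finally $Y$, as in an out-ordering of $Y\cup C$ from $C$.
\end{itemize}
There are at most $2c^2\lceil\log n\rceil$ choices of $(i,p,\beta,a)$, and each of these orderings serves the pairs inside $C$.

Any other pair to be served can be written as $\{u,v\}$, where $u$ lies in a component $K$, and $v$ lies in $C$ or in another component $K'$ whose level is at most that of $K$. Let $i$ be the level of $K$. Choose $p$ and $\beta$ so that the word of $K$ has $\beta$ in position $p$ and, if $v\notin C$, the word of $K'$ does not. Then $u\in X$ and $v\in C\cup Y$. Let $a$ be the end of a shortest path from $u$ to $C$ in $D[X\cup C]$. In the ordering for $(i,p,\beta,a)$, the vertex $u$ has a forward path to $a$, hence to every vertex of $C$, and hence to every vertex of $Y$.
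\end{proof}

\begin{theorem}\label{thm:circ}
Every strong digraph $D$ on $n$ vertices with no cycle longer than $c$ satisfies
\[
\fc(D)\leq 2c^2\lceil\log n\rceil\log_{3/2}n.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\geq 2$, take $C$ as in Theorem~\ref{thm:sep}, and let $L=2c^2\lceil\log n\rceil$. By induction, each strong component of $D\setminus C$ has a forward cover of size at most $L(\log_{3/2}n-1)$. Pad these covers with arbitrary orderings until they have the same size. For each $j$, concatenate the $j$-th orderings of all the components and append $C$. This gives at most $L(\log_{3/2}n-1)$ orderings of $D$ that serve all the pairs contained in a component. By Lemma~\ref{lem:cross}, at most $L$ further orderings serve the remaining pairs.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBCOV}
A.~Balliu, F.~Brunelli, P.~Crescenzi, D.~Olivetti, and L.~Viennot.
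A note on the complexity of maximizing temporal reachability via edge temporalisation of directed graphs.
arXiv:2304.00817, 2023.

\bibitem{BBCEM}
T.~Bellitto, J.~Bouton Popper, J.~Cauvi, B.~Escoffier, and R.~Maistre-Matus.
Designing sparse temporal graphs satisfying connectivity requirements.
arXiv:2604.27227, 2026.

\bibitem{BTV}
S.~Bessy, S.~Thomass\'e, and L.~Viennot.
Temporalizing digraphs via linear-size balanced bi-trees.
In \emph{Proc.\ of STACS}, 2024. arXiv:2304.03567.

\bibitem{BHK}
A.~Bj\"orklund, T.~Husfeldt, and S.~Khanna.
Approximating longest directed paths and cycles.
In \emph{Proc.\ of ICALP}, pages 222--233, 2004.

\bibitem{BCV}
F.~Brunelli, P.~Crescenzi, and L.~Viennot.
Maximizing reachability in a temporal graph obtained by assigning starting times to a collection of walks.
\emph{Networks}, 81(2):177--203, 2023.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
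The directed subgraph homeomorphism problem.
\emph{Theoretical Computer Science}, 10(2):111--121, 1980.

\bibitem{GCV}
F.~G\"obel, J.~O. Cerdeira, and H.~J. Veldman.
Label-connected graphs and the gossip problem.
\emph{Discrete Mathematics}, 87(1):29--40, 1991.

\bibitem{GKRSY}
V.~Guruswami, S.~Khanna, R.~Rajaraman, B.~Shepherd, and M.~Yannakakis.
Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems.
\emph{Journal of Computer and System Sciences}, 67(3):473--496, 2003.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D. Seymour, and R.~Thomas.
Directed tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 82(1):138--154, 2001.

\end{thebibliography}

\end{document}
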